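\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbf R}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ac}{\mathcal A}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[$Q$-curvature on domains with rough boundary]{The sign of the $Q$-curvature of complete conformal metrics on domains with rough boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a bounded domain $\Omega\subset\R^n$ of even dimension $n\geqslant4$, we look for a complete conformal metric that is comparable to the quasihyperbolic metric and has prescribed $Q$-curvature $f$. This amounts to solving
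\[
(-\Delta)^{n/2}u=fe^{nu},\qquad u=-\log\dist(\cdot,\partial\Omega)+O(1).
\]
If $\partial\Omega$ is smooth, then $(-1)^{n/2}f$ has to be positive somewhere. Whether sign restrictions of this kind persist for non-smooth singular sets has been an open question. We answer it for sufficiently flat Reifenberg domains and for the $Q$-curvatures of all even orders up to $n$. Below the order $n$, the restriction always persists. At the order $n$, it fails exactly when $\partial\Omega$ is uniformly wiggly, and then every bounded smooth function $f$ can be prescribed. In particular, there is a topological ball in $\R^4$ carrying complete conformal metrics of bounded geometry with $Q\equiv-1$, $Q\equiv0$, and $Q\equiv1$. The main tool is a Rellich inequality in $L^1$ that holds on snowflakes and fails on every smooth bounded domain.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be a closed subset of the sphere $\mathbb S^n$, $n\geqslant3$. The curvature of a complete conformal metric on $\mathbb S^n\setminus\Lambda$ is tied to the size of the \textit{singular set} $\Lambda$. For the scalar curvature, the dividing line is the dimension $(n-2)/2$. Loewner and Nirenberg \cite{LN74} constructed complete metrics of constant negative scalar curvature when $\Lambda$ is a submanifold of larger dimension. Schoen and Yau \cite{SY88} showed that, for complete metrics of bounded curvature, non-negative scalar curvature forces the Hausdorff dimension of $\Lambda$ to be at most $(n-2)/2$.

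The higher order counterparts of the scalar curvature are Branson's curvatures $Q_g^{2k}$, $1\leqslant k\leqslant n/2$, which are attached to the conformally covariant operators of Graham, Jenne, Mason, and Sparling \cite{GJMS92,Bra95}. On Euclidean space these operators are the powers of $-\Delta$. If $2k<n$, which we call the \textit{subcritical case}, then
\begin{equation}\label{eqSub}
(-\Delta)^kw=\frac{n-2k}2\,Q_g^{2k}\,w^{\frac{n+2k}{n-2k}}\qquad\text{for } g=w^{\frac4{n-2k}}|dx|^2 .
\end{equation}
In the \textit{critical case} $2k=n$, we write $Q_g=Q_g^n$ and simply speak of the $Q$-curvature. Then
\begin{equation}\label{eqCrit}
(-\Delta)^{n/2}u=Q_g\,e^{nu}\qquad\text{for } g=e^{2u}|dx|^2 .
\end{equation}

For an open set $\Omega\subsetneq\R^n$, put $d=d_\Omega=\dist(\cdot,\R^n\setminus\Omega)$. We say that a smooth conformal metric $g$ on $\Omega$ is of \textit{quasihyperbolic type} if
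\[
C^{-1}d^{-2}|dx|^2\leqslant g\leqslant Cd^{-2}|dx|^2
\]
for some constant $C$. Such a metric is complete. The Loewner--Nirenberg metric of a smooth bounded domain is of this type, as is every conformally compact metric in its conformal class. The model example is $d^{-2}|dx|^2$ on $\R^n\setminus\R^p$. Its curvature $Q^{2k}$ is constant and has the sign of
\[
\sigma(p)=\prod_{i=0}^{k-1}\Big(\frac n2-k-p+2i\Big).
\]

Gonz\'alez, Mazzeo, and Sire \cite{GMS12} proved that the model governs smooth singular sets. Suppose that $\Lambda$ is a smooth $p$-dimensional submanifold and that the conformal factor is polyhomogeneous, with the same leading order as in the model. Then the curvature can be positive only if $\sigma(p)\geqslant0$. Their theorem also covers fractional orders. In her survey \cite[Section 6]{Gon18}, Gonz\'alez singles out the removal of the smoothness assumption on $\Lambda$ as the main open question about this result. These works use the conformal factor of \eqref{eqSub}, but the question makes equally good sense at the endpoint $2k=n$, and we include it.

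The results on non-smooth singular sets that we know of rely on additional information about the scalar curvature. Chang, Hang, and Yang \cite{CHY04} bounded the dimension of $\Lambda$ by $(n-4)/2$ when the scalar curvature and $Q^4$ are both positive. In dimension four, Chang, Qing, and Yang \cite{CQY00} gave conditions, including positive scalar curvature and integrable $Q$-curvature, under which $\Lambda$ is finite. Ma and Qing \cite{MQ22} extended both results to non-negative scalar curvature. On the existence side, complete metrics with constant $Q^4$ were constructed in \cite{GOR08,Li14} in the asymptotically hyperbolic setting, and in \cite{BPS21,HS21} for smooth singular sets of small dimension. For these singular sets, the constant always has the sign of the model.

The objective of this paper is to answer the question when $\Lambda$ is a rough hypersurface. The boundary of a bounded domain has Hausdorff dimension $p\geqslant n-1$, and in this range $\sigma(p)$ has the sign $(-1)^k$. So the question reads as follows:
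\begin{equation}\label{eqQuestion}
\text{\textit{If $g$ is of quasihyperbolic type, must $(-1)^kQ_g^{2k}$ be positive somewhere?}}
\tag{Q}
\end{equation}
For $k=1$ the answer is yes on every bounded domain, by the minimum principle. For $k\geqslant2$ no such principle is available.

Let us describe the domains we work with. Let $0<\delta\leqslant1/200$ and $\eps,r_0>0$. An open set $D$ is \textit{$(\delta,r_0)$-flat}, in the sense of Reifenberg, if for all $z\in\partial D$ and $0<r\leqslant r_0$ there is a unit vector $\nu=\nu(z,r)$ with
\begin{equation}\label{eqFlat}
B(z,r)\cap\{(x-z)\cdot\nu>\delta r\}\ \subset\ D\cap B(z,r)\ \subset\ \{(x-z)\cdot\nu>-\delta r\}.
\end{equation}
It is \textit{$(\eps,r_0)$-wiggly} if there are no $z\in\partial D$ and $0<r\leqslant r_0$ for which $\partial D\cap B(z,r)$ lies within distance $\eps r$ of a hyperplane. We call $D$ \textit{$\delta$-flat} if it is $(\delta,r_0)$-flat for some $r_0$. Following Bishop and Jones \cite{BJ97}, we call it \textit{uniformly wiggly} if it is $(\eps,r_0)$-wiggly for some $\eps$ and $r_0$. A smooth bounded domain is $\delta$-flat for every $\delta$ and is not uniformly wiggly. A snowflake with small angles has both properties.

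In all statements below, $\delta_n>0$ is a constant depending only on $n$. Our first result shows that, in the critical case, the answer to \eqref{eqQuestion} can be negative, and it says exactly when.

\begin{theorem}\label{thmCritical}
Let $n\geqslant4$ be even and let $\Omega\subset\R^n$ be a bounded $\delta_n$-flat domain. Then the following are equivalent:
\begin{enumerate}[label=\rm(\roman*)]
\item $\Omega$ is uniformly wiggly;
\item every bounded function $f\in C^\infty(\Omega)$ is the $Q$-curvature of a metric of quasihyperbolic type;
\item some metric $g$ of quasihyperbolic type satisfies $(-1)^{n/2}Q_g\leqslant0$ everywhere.
\end{enumerate}
The metrics in {\rm(ii)} have bounded geometry, that is, bounded sectional curvature and positive injectivity radius.
\end{theorem}

In the subcritical case, roughness of this kind has no effect.

\begin{theorem}\label{thmSubcritical}
Let $k$ be an integer with $1\leqslant k<n/2$ and let $\Omega\subset\R^n$ be a bounded $\delta_n$-flat domain. Then $(-1)^kQ^{2k}_g$ is positive somewhere, for every metric $g$ of quasihyperbolic type.
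\end{theorem}

The existence part of Theorem \ref{thmCritical} rests on the following inequality, in which the order and the dimension are unrelated.

\begin{theorem}\label{thmRellich}
Let $n,m\geqslant2$ and let $\Omega\subset\R^n$ be a bounded $\delta_n$-flat domain. There is a constant $C_\Omega$ such that
\begin{equation}\label{eqRellich}
\int_\Omega\frac{|\varphi|}{d^{2m}}\,dx\leqslant C_\Omega\int_\Omega|\Delta^m\varphi|\,dx\qquad\text{for all }\varphi\in C_c^\infty(\Omega)
\end{equation}
if and only if $\Omega$ is uniformly wiggly.
\end{theorem}

Every smooth bounded domain can be approximated by flat, uniformly wiggly ones. Hence the sign restriction is unstable in the critical case.

\begin{corollary}\label{corMain}
Let $n\geqslant4$ be even, let $\Omega_0\subset\R^n$ be a smooth bounded domain, and let $\kappa>0$.
\begin{enumerate}[label=\rm(\roman*)]
\item No metric of quasihyperbolic type on $\Omega_0$ satisfies $(-1)^{n/2}Q_g\leqslant0$ everywhere.
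\item There is a homeomorphism $\Psi$ of $\R^n$ with $\sup|\Psi(x)-x|<\kappa$ and with the following property. Every bounded smooth function on $\Psi(\Omega_0)$, and in particular every constant, is the $Q$-curvature of a complete conformal metric of quasihyperbolic type and bounded geometry.
\end{enumerate}
\end{corollary}

\begin{remark}
Some comments are in order.
\begin{enumerate}
\item For $n=6,10,\dots$, the corollary gives metrics with $Q\equiv1$ although $\sigma(\dim\Lambda)<0$. So the restriction of \cite{GMS12} does not extend to non-smooth singular sets at the critical order. For $n=4$ we obtain $Q\equiv-1$ on a bounded topological ball. We are not aware of an earlier complete example of this kind.

\item For $f\equiv0$ we get a polyharmonic function $u=-\log d+O(1)$. If $\beta>1$, then $e^{2\beta u}|dx|^2$ is complete and $Q$-flat, and its sectional curvature is $O(d^{2\beta-2})$. Thus the hypothesis on the scalar curvature in the finiteness theorems of \cite{CQY00,MQ22} cannot be dropped, even if the domain is contractible and the curvature tends to zero at infinity.

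\item Rellich inequalities with the distance to the boundary are classical in $L^2$, for instance on convex domains \cite{Owe99}. In \eqref{eqRellich}, it is the irregularity of the boundary that makes the inequality true.

\item The proof of \eqref{eqRellich} reduces to a free boundary problem. We show that if a non-zero solution of $\Delta^m\varphi=0$ vanishes, in an averaged sense, almost to order $2m-1$ on a flat boundary, then that boundary is not wiggly. The closest result we know is Aleksanyan's theorem on the biharmonic obstacle problem \cite{Ale19}, which concerns non-negative solutions close to a one-dimensional profile. Our solutions have no sign and no a priori pointwise decay. The use of the boundary Harnack principle for free boundaries goes back to Athanasopoulos and Caffarelli \cite{AC85}, and our expansion of quotients is in the spirit of De Silva and Savin \cite{DS15}.
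\end{enumerate}
\end{remark}

The paper is organized as follows. Section \ref{secHarmonic} deals with harmonic functions in flat domains. In Section \ref{secUnique} we prove the uniqueness theorem just described, and in Section \ref{secRellich} we derive \eqref{eqRellich} from it by a blow-up argument. Section \ref{secObstruction} contains the test functions behind the non-existence statements. The main results are proved in Section \ref{secProofs}, and the snowflakes are constructed in Appendix \ref{apdSnowflake}.

\tableofcontents

\section{Harmonic functions in flat domains}\label{secHarmonic}

In Sections \ref{secHarmonic}--\ref{secObstruction}, the dimension $n\geqslant2$ is arbitrary. We write $B_r=B(0,r)$ and $x=(x',x_n)$. Given an open set $D$ and $z\in\partial D$, let $\Hc(z,r)$ be the space of bounded continuous functions on $B(z,r)$ that are harmonic in $D\cap B(z,r)$ and vanish on $B(z,r)\setminus D$.

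By \eqref{eqFlat}, the ball $B(z,r)$ contains one ball of radius $r/4$ inside $D$ and another outside $D$. In particular, the sets $D\cap B(z,r)$ are regular for the Dirichlet problem. Sufficiently flat sets are non-tangentially accessible \cite[Theorem 3.1]{KT97}, so the local estimates of Jerison and Kenig \cite{JK82} apply to them; see also \cite[Section 3]{DS20}. We use these estimates in the following form.

\begin{lemma}\label{lemJK}
There are $\delta_*,\alpha\in(0,1)$ and $C_1\geqslant2$, depending only on $n$, with the following properties. Let $D$ be $(\delta_*,r)$-flat, let $z\in\partial D$, and put $z^*=z+\frac r2\nu(z,r)$.
\begin{enumerate}[label=\rm(\alph*)]
\item Every $h\in\Hc(z,r)$ satisfies $|h(x)|\leqslant C_1(|x-z|/r)^\alpha\sup|h|$ in $B(z,r)$.
\item The set $D\cap B(z,r/C_1)$ lies in the component of $D\cap B(z,r)$ containing $z^*$.
\item If $G\in\Hc(z,r)$ is positive in $D\cap B(z,r)$, then $G\leqslant C_1G(z^*)$ in $B(z,r/C_1)$. If moreover $h\in\Hc(z,r)$ and $|h|\leqslant G$, then
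\[
\Big|\frac{h(x)}{G(x)}-\frac{h(y)}{G(y)}\Big|\leqslant C_1\Big(\frac{|x-y|}r\Big)^\alpha\qquad\text{for }x,y\in D\cap B(z,r/C_1).
\]
\end{enumerate}
\end{lemma}

The last estimate is the usual one for the quotient of the positive functions $2G+h$ and $G$. It shows that $h/G$ extends continuously to $\overline D\cap B(z,r/C_1)$, and we always use this extension. In very flat domains, such quotients are almost affine and almost independent of the normal variable.

\begin{lemma}\label{lemExpansion}
There is $C_2\geqslant C_1$, depending only on $n$, such that for each $\theta\in(0,1/C_2)$ there is $\delta(\theta)\in(0,\delta_*]$ with the following property. Let $D$ be $(\delta(\theta),r)$-flat and let $z\in\partial D$. Let $G,h\in\Hc(z,r)$ satisfy $G>0$ and $|h|\leqslant KG$ in $D\cap B(z,r)$, and put $q=h/G$. Then there is a vector $b\perp\nu(z,r)$ with $|b|\leqslant C_2K/r$ and
\[
|q(x)-q(z)-b\cdot(x-z)|\leqslant C_2K\theta^2\qquad\text{on }\overline D\cap B(z,\theta r).
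\]
\end{lemma}

\begin{proof}
We normalize so that $z=0$, $r=K=1$, $\nu=e_n$, and $G(e_n/2)=1$. Consider a sequence of such data $D_j,G_j,h_j,q_j$ whose flatness constants tend to $0$. The constants $c,c',C$ below depend only on $n$.

By Harnack's inequality, a subsequence of $(G_j,h_j)$ converges locally uniformly in $B_1\cap\{x_n>0\}$ to harmonic functions $(G,h)$ with $G>0$, $G(e_n/2)=1$, and $|h|\leqslant G$. By Lemma \ref{lemJK}(c), we have $G_j\leqslant C_1$ in $B_{4c}$, where $c=1/(4C_1)$. Applying Lemma \ref{lemJK}(a) at nearest boundary points, we get $G_j\leqslant Cd_{D_j}^\alpha$ in $B_c$. Hence $G\leqslant Cx_n^\alpha$ in $B_c\cap\{x_n>0\}$, and the odd reflections of $G$ and $h$ are harmonic and bounded by $C$ in $B_c$.

It follows that $G/x_n$ and $h/x_n$ are even in $x_n$ and bounded by $C$ in $C^2(B_{c/2})$. Harnack's inequality and Hopf's barrier give $G/x_n\geqslant c'$ in $B_{c/2}$. Therefore $q=h/G$ is even in $x_n$ and bounded by $C$ in $C^2(B_{c/2})$. So $b=\nabla q(0)$ satisfies $b\perp e_n$, $|b|\leqslant C$, and
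\[
|q(x)-q(0)-b\cdot x|\leqslant C|x|^2\qquad\text{in }B_{c/2}.
\]

The functions $q_j$ are uniformly H\"older continuous on $\overline{D_j}\cap B_{4c}$. Comparing the values at $x$ and $x+te_n$, for a fixed small $t>0$, we obtain
\[
\limsup_{j\to\infty}\ \sup_{\overline{D_j}\cap B_{c/4}}|q_j-q|\leqslant Ct^\alpha .
\]
Thus the left-hand side is zero. Take $C_2=\max\{2C,4/c\}$ and fix $\theta<1/C_2$. Then the conclusion of the lemma holds for all large $j$ in our subsequence. Hence there is no sequence of counterexamples whose flatness constants tend to $0$, which is the assertion.
\end{proof}

We also need to pass to limits of domains.

\begin{lemma}\label{lemLimit}
Let $D_j$ be $(\delta,r_1)$-flat and $(\eps,r_1)$-wiggly open sets with $d_{D_j}(0)=1$. Then a subsequence of $d_{D_j}$ converges locally uniformly to $d_D$, where $D$ is a $(\delta,r_1)$-flat and $(\eps/4,r_1)$-wiggly open set.
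\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly. The limit is the distance to its own zero set, whose complement we call $D$. Each compact subset of $D$ lies in $D_j$ for large $j$, and an open ball lying in infinitely many $D_j$ lies in $D$.

If $z\in\partial D$, then every ball around $z$ meets both $D_j$ and its complement for large $j$. So $z=\lim z_j$ with $z_j\in\partial D_j$. Conversely, an accumulation point of a sequence $z_j\in\partial D_j$ is not in $D$. It lies in $\overline D$, because $B(z_j,r)\cap D_j$ contains a ball of radius $r/4$ for each $r\leqslant r_1$.

Now \eqref{eqFlat} for $D$ follows by taking a limit of the vectors $\nu(z_j,r)$. Suppose that $\partial D\cap B(z,r)$ were within $\eps r/4$ of a hyperplane. Then $\partial D_j\cap B(z_j,r/2)$ would be within $\eps r/2$ of it for large $j$, which is excluded.
\end{proof}

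\section{A uniqueness theorem for polyharmonic functions}\label{secUnique}

The aim of this section is to prove the following result, in which $\alpha$ is the exponent of Lemma \ref{lemJK}.

\begin{proposition}\label{propUnique}
There is $\delta'=\delta'(n)\in(0,\delta_*]$ with the following property. Let $m\geqslant2$, let $D$ be $(\delta',r)$-flat and uniformly wiggly, and let $z\in\partial D$. If
\[
\Delta^m\varphi=0\ \text{ in }D\cap B(z,r)\qquad\text{and}\qquad\int_{D\cap B(z,r)}|\varphi|\,d^{\alpha-2m}\,dx<\infty,
\]
then $\varphi=0$ in $D\cap B(z,r')$ for some $r'>0$.
\end{proposition}

\subsection{Consequences of weighted integrability}

In this subsection, $D$ is $(\delta_*,r)$-flat and $z\in\partial D$. Suppose that $\Delta^kw=0$ in $D\cap B(z,r)$. Fix $r'<r$ and put $c=(r-r')/(2r)$. For $x\in D\cap B(z,r')$, the interior estimates give
\[
|\nabla^iw(x)|\leqslant Cd(x)^{-n-i}\int_{B(x,cd(x))}|w|\,dy .
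\]
By Fubini's theorem, for all $s\in\R$ and $i\geqslant0$,
\begin{equation}\label{eqInterior}
\int_{D\cap B(z,r')}|\nabla^iw|\,d^{s+i}\,dx\leqslant C\int_{D\cap B(z,r)}|w|\,d^s\,dx .
\end{equation}
Let $\zeta_t$ be the mollification at scale $t$ of the indicator function of $\{d>2t\}$. Then $\zeta_t=0$ where $d\leqslant t$, $\zeta_t=1$ where $d\geqslant3t$, and $|\nabla^i\zeta_t|\leqslant Ct^{-i}$. Functions defined in $D\cap B(z,r)$ are extended by zero to $B(z,r)$.

\begin{lemma}\label{lemRemovable}
If $\Delta^kw=0$ in $D\cap B(z,r)$ and $\int_{D\cap B(z,r)}|w|\,d^{-2k}\,dx<\infty$, then $w\equiv0$.
\end{lemma}

\begin{proof}
As $t\to0$, we have $\zeta_tw\to w$ in $L^1(B(z,r))$. For $r'<r$, the estimate \eqref{eqInterior} gives
\[
\int_{B(z,r')}|\Delta^k(\zeta_tw)|\,dx\leqslant C\sum_{i<2k}\int_{B(z,r')\cap\{t\leqslant d\leqslant3t\}}|\nabla^iw|\,d^{i-2k}\,dx\to0 .
\]
So the extension of $w$ is polyharmonic in $B(z,r)$ and agrees almost everywhere with an analytic function. It vanishes on a ball outside $D$, and hence everywhere.
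\end{proof}

\begin{lemma}\label{lemContinuity}
If $w$ is harmonic in $U=D\cap B(z,r)$ and $\int_U|w|\,d^{\alpha-2}\,dx<\infty$, then $w\in\Hc(z,r/4)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the Green function of $U$. It is dominated by the Green function of $B(z,r)$. Applying Lemma \ref{lemJK}(a) to $\Gamma(x,\cdot)$ at a boundary point nearest to $y$, we find for each $s>0$ that
\begin{equation}\label{eqGreen}
\Gamma(x,y)\leqslant C(s)\,d(y)^\alpha\qquad\text{if }x\in U,\ y\in U\cap B(z,3r/4),\ |x-y|\geqslant s .
\end{equation}
Take $\chi\in C_c^\infty(B(z,3r/4))$ with $\chi=1$ on $B(z,r/2)$. For $x\in U\cap B(z,r/4)$ and $t<d(x)/6$, Green's formula for $\zeta_t\chi w\in C_c^\infty(U)$ reads
\[
w(x)=-\int_U\Gamma(x,\cdot)\big[\zeta_t\Delta(\chi w)+2\nabla\zeta_t\cdot\nabla(\chi w)+\chi w\Delta\zeta_t\big]\,dy .
\]
By \eqref{eqGreen} with $s=d(x)/2$, the last two terms contribute at most
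\[
C(x)\int_{B(z,3r/4)\cap\{t\leqslant d\leqslant3t\}}\big(|\nabla w|\,d^{\alpha-1}+|w|\,d^{\alpha-2}\big)\,dy .
\]
This tends to $0$ with $t$, by \eqref{eqInterior}. The function $\Delta(\chi w)=2\nabla\chi\cdot\nabla w+w\Delta\chi$ is integrable on $U$ and vanishes in $B(z,r/2)$. Hence $w(x)=-\int_U\Gamma(x,\cdot)\Delta(\chi w)\,dy$. By the symmetry of $\Gamma$ and \eqref{eqGreen} with $s=r/4$, we conclude that $|w(x)|\leqslant Cd(x)^\alpha$.
\end{proof}

\subsection{Improvement of flatness}

We next show that the coordinate functions on a wiggly boundary cannot all be boundary values of harmonic quotients.

\begin{lemma}\label{lemImprove}
There is $\delta'=\delta'(n)\in(0,\delta_*]$ with the following property. Let $D$ be $(\delta',r)$-flat and let $z\in\partial D$. Let $G\in\Hc(z,r)$ be positive in $D\cap B(z,r)$ and let $H\in\Hc(z,r)^n$. Suppose that $F=H/G$ extends to a bounded continuous map on $\overline D\cap B(z,r)$, and that
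\[
F(x)=x\qquad\text{for }x\in\partial D\cap B(z,r).
\]
Then $D$ is not uniformly wiggly.
\end{lemma}

\begin{proof}
Replacing $H$ by $H-zG$ and translating, we may assume that $z=0$. Let $\theta<1/(2C_2)$ be a constant to be fixed in Step 1, and put $\delta'=\min\{\delta(\theta),\theta^2\}$. Write
\[
r_j=\theta^jr,\qquad \nu_j=\nu(0,r_j),\qquad E_j=\overline D\cap B_{r_j},\qquad M_j=r_j^{-1}\sup_{E_j}|F| ,
\]
and let $\Pi_j$ be the orthogonal projection onto $\nu_j^\perp$.

\medskip\noindent\textbf{Step 1}. \textit{The map $F$ is close to $\Pi_j$.} We apply Lemma \ref{lemExpansion} to each component of $H$, with $K=M_jr_j$. This gives a matrix $A$ with $A\nu_j=0$ and
\begin{equation}\label{eqMatrix}
|F(x)-Ax|\leqslant\sqrt n\,C_2M_j\theta^2r_j\qquad\text{on }E_{j+1}.
\end{equation}
Let $y\perp\nu_j$ with $|y|=\theta r_j/2$. By \eqref{eqFlat}, there is a point $x=y+t\nu_j\in\partial D$ with $|t|\leqslant2\theta^2r_j$, and this point lies in $E_{j+1}$. Since $F(x)=x$ and $Ax=Ay$, we get
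\[
|Ay-y|\leqslant(\sqrt n\,C_2M_j+2)\theta^2r_j .
\]
Thus $\|A-\Pi_j\|\leqslant2(\sqrt n\,C_2M_j+2)\theta$. Together with \eqref{eqMatrix}, this yields
\begin{equation}\label{eqProjection}
|F(x)-\Pi_jx|\leqslant C_3(M_j+1)\theta^2r_j\qquad\text{on }E_{j+1},
\end{equation}
where $C_3=3\sqrt n\,C_2$.

We now fix $\theta=1/(16C_2C_3)$. Then \eqref{eqProjection} gives $M_{j+1}\leqslant1+(M_j+1)/16$. So there is $j_0$ such that $M_j\leqslant2$ for $j\geqslant j_0$, and consequently
\begin{equation}\label{eqProjection2}
|F(x)-\Pi_jx|\leqslant3C_3\theta^2r_j\qquad\text{on }E_{j+1},\quad j\geqslant j_0 .
\end{equation}

\medskip\noindent\textbf{Step 2}. \textit{The image of $F$ becomes flat.} Put
\[
\beta_j=\min_{|e|=1}\ r_j^{-1}\sup_{E_j}|e\cdot F| .
\]
Taking the $\nu_j$-component of \eqref{eqProjection2}, we see that $\beta_j\leqslant3C_3\theta$ for $j>j_0$. Fix such a $j$ and a unit vector $e$ realizing $\beta_j$. Lemma \ref{lemExpansion}, with $h=e\cdot H$ and $K=\beta_jr_j$, gives $b\perp\nu_j$ such that $|b|\leqslant C_2\beta_j\leqslant1/2$ and
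\[
|e\cdot F(x)-b\cdot x|\leqslant C_2\beta_j\theta^2r_j\qquad\text{on }E_{j+1}.
\]
Since $b\cdot x=b\cdot\Pi_jx$, we can use \eqref{eqProjection2} to replace $b\cdot x$ by $b\cdot F(x)$. We obtain
\[
|(e-b)\cdot F|\leqslant C_2(1+3C_3)\beta_j\theta^2r_j\leqslant\tfrac14\beta_jr_{j+1}\qquad\text{on }E_{j+1}.
\]
As $|e-b|\geqslant1/2$, it follows that $\beta_{j+1}\leqslant\beta_j/2$. Hence $\beta_j\to0$.

Because $F(x)=x$ on the boundary, the set $\partial D\cap B_{r_j}$ lies within $\beta_jr_j$ of a hyperplane. So $D$ is not uniformly wiggly.
\end{proof}

\subsection{Proof of Proposition \ref{propUnique}}

Let $\delta'$ be the constant of Lemma \ref{lemImprove}. In $D\cap B(z,r)$ we define
\[
\psi=\Delta^{m-2}\varphi,\qquad G=\Delta\psi,\qquad H=xG-2\nabla\psi .
\]
This is where the assumption $m\geqslant2$ is used. The function $G$ is harmonic. So is $H$, because $\Delta(x_iG)=2\partial_iG=2\Delta\partial_i\psi$. After decreasing $r$, we get from \eqref{eqInterior} that
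\begin{equation}\label{eqWeights}
\int_{D\cap B(z,r)}\big(|G|\,d^{\alpha-2}+|\nabla\psi|\,d^{\alpha-3}\big)\,dx<\infty .
\end{equation}
By Lemma \ref{lemContinuity}, and after decreasing $r$ again, $G$ and the components of $H$ belong to $\Hc(z,r)$.

Let $G_0$ be the harmonic function in $D\cap B(z,r/2)$ with boundary values
\[
|G|+|H|+(|x-z|-r/4)^+ .
\]
Then $G_0\in\Hc(z,r/4)$, and $G_0\geqslant|G|+|H|$ by the maximum principle. The component of $D\cap B(z,r/2)$ described in Lemma \ref{lemJK}(b) reaches the sphere $\partial B(z,r/2)$, by \eqref{eqFlat}. Hence $G_0>0$ in $D\cap B(z,r/(2C_1))$. By Lemma \ref{lemJK}(c), the quotients $q=G/G_0$ and $H/G_0$ extend continuously to $\overline D\cap B'$, where $B'=B(z,r/(2C_1^2))$. There are two possibilities.

\medskip\noindent\textbf{Case 1}. Suppose that $q=0$ on $\partial D\cap B'$. For $t>0$, the two functions $tG_0\pm G$ are continuous in $B'$ and harmonic off $\partial D$. They vanish on $\partial D\cap B'$ and are non-negative near each point of this set. Hence they are subharmonic in $B'$. Letting $t\to0$, we see that $G$ is harmonic in $B'$. Since $G$ vanishes on an open set, $G=0$ in $B'$.

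Thus $\Delta^{m-1}\varphi=0$ in $D\cap B'$. As $\alpha<2$, the function $|\varphi|\,d^{2-2m}$ is integrable there. Lemma \ref{lemRemovable} now gives $\varphi=0$ in $D\cap B'$, as required.

\medskip\noindent\textbf{Case 2}. Suppose that $q(z_1)\ne0$ for some $z_1\in\partial D\cap B'$. Changing the sign of $\varphi$ if necessary, we find a ball $B''\subset B'$ centered at $z_1$ such that $q\geqslant c>0$ on $\overline D\cap B''$. Then $G>0$ in $D\cap B''$, and $F=H/G$ is bounded and continuous on $\overline D\cap B''$.

We claim that $F(y)=y$ for all $y\in\partial D\cap B''$. If this failed at $y$, then
\[
2|\nabla\psi(x)|=|x-F(x)|\,G(x)\geqslant c'G(x)
\]
for some $c'>0$ and all $x\in D$ near $y$. Since $\alpha-3<-2$, the bound \eqref{eqWeights} would make $Gd^{-2}$ integrable near $y$. Lemma \ref{lemRemovable} would then give $G=0$ near $y$, which is false.

The claim and Lemma \ref{lemImprove} imply that $D$ is not uniformly wiggly. So Case 2 does not occur. \qed

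\section{The Rellich inequality on wiggly domains}\label{secRellich}

\begin{proposition}\label{propRellich}
Let $m\geqslant2$. If $\Omega$ is bounded, $\delta'$-flat, and uniformly wiggly, then \eqref{eqRellich} holds.
\end{proposition}

\begin{proof}
Let $\Omega$ be $(\delta',r_0)$-flat and $(\eps,r_0)$-wiggly. If \eqref{eqRellich} fails, then there are $\varphi_j\in C_c^\infty(\Omega)$ with
\[
\int_\Omega|\varphi_j|\,d^{-2m}\,dx=1,\qquad\int_\Omega|\Delta^m\varphi_j|\,dx\leqslant\frac1j .
\]

\noindent\textbf{Step 1}. \textit{Choice of the blow-up point.} For $x\in\Omega$, put
\begin{align*}
I_j(x)&=\int_{B(x,d(x)/2)}|\varphi_j|\,d^{-2m}\,dy,\\
J_j(x)&=\int_{\Omega\cap B(x,2d(x))}\big(|\varphi_j|\,d^{-2m}+j|\Delta^m\varphi_j|\big)\Big(\frac{d(y)}{d(x)}\Big)^\alpha dy .
\end{align*}
We integrate both functions against $d(x)^{-n}dx$. If $|x-y|<d(y)/3$, then $|x-y|<d(x)/2$ and $d(x)<2d(y)$. So Fubini's theorem gives $\int_\Omega I_j\,d^{-n}\,dx\geqslant c>0$.

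If $|x-y|<2d(x)$, then $5d(x)>d(y)+|x-y|$. Hence, for each $y\in\Omega$,
\[
\int_{\{x:\,|x-y|<2d(x)\}}\frac{d(y)^\alpha}{d(x)^{n+\alpha}}\,dx\leqslant5^{n+\alpha}\int_{\R^n}\frac{d(y)^\alpha\,dx}{(d(y)+|x-y|)^{n+\alpha}}=C .
\]
Therefore $\int_\Omega J_j\,d^{-n}\,dx\leqslant2C$. Here $c$ and $C$ depend only on $n$. With $C_4=4C/c$, it follows that there is $x_j\in\Omega$ such that
\[
I_j(x_j)>0\qquad\text{and}\qquad J_j(x_j)\leqslant C_4I_j(x_j).
\]

\noindent\textbf{Step 2}. \textit{Passage to the limit.} Put $s_j=d(x_j)$, $D_j=(\Omega-x_j)/s_j$, $d_j=d_{D_j}$, and
\[
\widetilde\varphi_j(y)=\frac{s_j^{\,n-2m}}{I_j(x_j)}\,\varphi_j(x_j+s_jy).
\]
Then $d_j(0)=1$, and
\begin{equation}\label{eqRescaled}
\int_{B_{1/2}}|\widetilde\varphi_j|\,d_j^{-2m}\,dy=1,\qquad
\int_{D_j\cap B_2}\big(|\widetilde\varphi_j|\,d_j^{-2m}+j|\Delta^m\widetilde\varphi_j|\big)d_j^\alpha\,dy\leqslant C_4 .
\end{equation}
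The sets $D_j$ are $(\delta',r_1)$-flat and $(\eps,r_1)$-wiggly, with $r_1=\min\{1,r_0/\diam\Omega\}$. By Lemma \ref{lemLimit}, we may assume that $d_j\to d_D$, where $D$ is $(\delta',r_1)$-flat and uniformly wiggly.

Let $B$ be a ball with $\overline B\subset D\cap B_2$. By \eqref{eqRescaled}, the functions $\widetilde\varphi_j$ are bounded in $L^1(B)$ and $\Delta^m\widetilde\varphi_j\to0$ in $L^1(B)$. The convolution of $1_B\Delta^m\widetilde\varphi_j$ with a fundamental solution of $\Delta^m$ therefore tends to $0$ in $L^1(B)$. Subtracting it from $\widetilde\varphi_j$ leaves a sequence of polyharmonic functions that is bounded in $L^1(B)$.

Hence a subsequence of $\widetilde\varphi_j$ converges in $L^1_{\rm loc}(D\cap B_2)$ to a solution of $\Delta^m\varphi=0$. By \eqref{eqRescaled} and Fatou's lemma,
\[
\int_{B_{1/2}}|\varphi|\,d_D^{-2m}\,dy=1,\qquad\int_{D\cap B_2}|\varphi|\,d_D^{\alpha-2m}\,dy\leqslant C_4 .
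\]
Since $d_D(0)=1$, we have $B_1\subset D$, and there is $z\in\partial D$ with $|z|=1$. By Proposition \ref{propUnique}, the function $\varphi$ vanishes in $D$ near $z$, and so on an open subset of $B_1$. By analyticity, it vanishes in all of $B_1$. This is a contradiction.
\end{proof}

By duality, the inequality is an existence theorem for bounded solutions.

\begin{corollary}\label{corLinear}
Suppose that \eqref{eqRellich} holds. If $h$ is measurable and $|h|\leqslant Kd^{-2m}$ in $\Omega$, then $\Delta^mv=h$ has a distributional solution with $\|v\|_{L^\infty(\Omega)}\leqslant C_\Omega K$.
\end{corollary}

\begin{proof}
By \eqref{eqRellich}, the functional $\Delta^m\varphi\mapsto\int_\Omega h\varphi\,dx$ is well defined on the subspace $\Delta^mC_c^\infty(\Omega)$ of $L^1(\Omega)$, and its norm is at most $C_\Omega K$. A Hahn--Banach extension is represented by the required function $v$.
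\end{proof}

\section{Two obstructions}\label{secObstruction}

\subsection{Domains that are not uniformly wiggly}

\begin{lemma}\label{lemHalfSpace}
If $\Omega$ is $\delta$-flat and not uniformly wiggly, then there are similarities $S_j$ of $\R^n$ such that $d_{S_j\Omega}\to x_n^+$ locally uniformly.
\end{lemma}

\begin{proof}
There are $z_j\in\partial\Omega$, positive numbers $r_j,\eps_j\to0$, and hyperplanes $P_j\ni z_j$ such that $\partial\Omega\cap B(z_j,r_j)$ lies within $\eps_jr_j$ of $P_j$. The set $B(z_j,r_j)\cap\{\dist(\cdot,P_j)>\eps_jr_j\}$ consists of two caps that miss $\partial\Omega$. By flatness, $B(z_j,r_j)$ contains a ball of radius $r_j/4$ inside $\Omega$ and another outside $\Omega$. So, for large $j$, one cap lies in $\Omega$ and the other in its complement.

Take for $S_j$ a similarity of ratio $(\sqrt{\eps_j}\,r_j)^{-1}$ that maps $z_j$ to $0$, maps $P_j$ to $\{x_n=0\}$, and maps the first cap into $\{x_n>0\}$.
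\end{proof}

\begin{lemma}\label{lemTest}
For all $m\geqslant1$ and $N>0$, there is a non-negative $\varphi\in C_c^\infty(\{x_n>0\})$ with
\[
\int\varphi\,x_n^{-2m}\,dx>N\int|\Delta^m\varphi|\,dx .
\]
\end{lemma}

\begin{proof}
Let $\xi\in C_c^\infty([0,\infty))$ be non-increasing and equal to $1$ near $0$. For $T>1$, put $p_T(t)=t^{2m-1}(\xi(t/T)-\xi(t))\geqslant0$. Then
\[
\int_0^\infty p_T\,t^{-2m}\,dt=\log T,\qquad\int_0^\infty|p_T^{(2m)}|\,dt\leqslant2\int_0^\infty|(t^{2m-1}\xi)^{(2m)}|\,dt .
\]
Let $\varphi=R^{1-n}\chi(x'/R)p_T(x_n)$, where $0\leqslant\chi\in C_c^\infty(\R^{n-1})$ has integral $1$. Then $\int\varphi\,x_n^{-2m}\,dx=\log T$, while $\int|\Delta^m\varphi|\,dx\to\int|p_T^{(2m)}|\,dt$ as $R\to\infty$. It suffices to take first $T$ and then $R$ large.
\end{proof}

\subsection{The subcritical case}

Here the conformal factor is positive, and this limits its growth towards the boundary. Let $1\leqslant k<n/2$ and $a=(n-2k)/2$, so that $a\geqslant1/2$. For a positive function $w$ on $\Omega$, put
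\[
\Ac(x)=d(x)^{a-n}\int_{B(x,d(x)/2)}w\,dy .
\]

\begin{lemma}\label{lemDescent}
There is $\tau=\tau(n)\in(0,1/20)$ with the following property. Let $\Omega$ be $(\tau/10,r_0)$-flat, and let $w>0$ be smooth with $\Delta^kw\leqslant0$ in $\Omega$. Then for each $x\in\Omega$ with $d(x)\leqslant r_0/5$, there is $y\in\Omega$ with $d(y)<d(x)$ and $\Ac(y)\leqslant\Ac(x)/2$.
\end{lemma}

\begin{proof}
The constants $c,C$ in this proof depend only on $n$, and not on $\tau$.

\medskip\noindent\textbf{Step 1}. \textit{A test function.} Fix a smooth convex domain $U$ with
\[
\{|y'|<1,\ 0<y_n<2\}\subset U\subset B_4\cap\{y_n>0\},
\]
and let $\mu$ be its Minkowski gauge with center $e_n$. Put $B=B(e_n,1/8)$. Choose $\rho\in C^\infty(\overline U)$, positive in $U$, with $\rho=1-\mu$ outside $B$. Then $\rho=0$ on $\partial U$, $|\nabla\rho|\geqslant c$ outside $B$, and $\rho=y_n$ on $\{|y'|<1/2,\ 0<y_n<1/4\}$.

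For $L\geqslant1$, let $\Theta(t)=t^{2k-3/4}e^{Lt}$. Expanding the exponential, we see that the derivatives of $\Theta$ up to order $2k$ are positive for $t>0$, and that $\Theta^{(2k)}\geqslant ct^{-3/4}$. In the same way, the derivatives of $\Theta'-L\Theta=(2k-\frac34)t^{2k-7/4}e^{Lt}$ are positive up to order $2k-1$. Hence $\Theta^{(i)}\leqslant L^{-1}\Theta^{(2k)}$ for $i<2k$.

Let $\varphi=\Theta(\rho)$ in $U$ and $\varphi=0$ elsewhere, so that $\varphi\in W^{2k,1}(\R^n)$. By the chain rule,
\[
\Delta^k\varphi\geqslant\big(|\nabla\rho|^{2k}-C/L\big)\Theta^{(2k)}(\rho)\qquad\text{in }U .
\]
Fixing $L$ large, we obtain $\Delta^k\varphi\geqslant c\rho^{-3/4}$ in $U\setminus B$ and $\Delta^k\varphi\geqslant-C$ in $B$.

\medskip\noindent\textbf{Step 2}. \textit{The estimate.} A similarity multiplies $\Ac$ by a constant. So we may assume that $0\in\partial\Omega$, $d(x)=|x|=1$, and $\nu(0,5)=e_n$. Then
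\begin{equation}\label{eqSlab}
B_5\cap\{y_n>\tau/2\}\subset\Omega\cap B_5\subset\{y_n>-\tau/2\}.
\end{equation}
Since $B(x,1)\subset\Omega$, we have $x_n\geqslant1-\tau/2$, and so $|x-e_n|\leqslant\sqrt\tau<1/4$. In particular, $B+\tau e_n\subset B(x,1/2)$.

The function $\varphi(\cdot-\tau e_n)$ is non-negative and has compact support in $\Omega$. Testing $\Delta^kw\leqslant0$ with it, we get
\[
\tau^{-3/4}\int_Vw\,dy\leqslant C\Ac(x),\qquad\text{where }V=\{|y'|<1/2,\ \tau<y_n<5\tau\}.
\]
By \eqref{eqSlab}, the points $y$ with $|y'|<1/4$ and $y_n=3\tau$ satisfy $|d(y)-3\tau|\leqslant\tau/2$. So $V$ contains at least $c\tau^{1-n}$ disjoint balls $B(y,d(y)/2)$ centered at such points. On one of them, the integral of $w$ is at most $C\tau^{n-1/4}\Ac(x)$. Its center satisfies $d(y)<1$ and
\[
\Ac(y)\leqslant C\tau^{a-1/4}\Ac(x)\leqslant C\tau^{1/4}\Ac(x).
\]
It remains to choose $\tau$ with $C\tau^{1/4}\leqslant1/2$.
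\end{proof}

\section{Proof of main results}\label{secProofs}

We take $\delta_n=\min\{\delta',\tau/10\}$, with $\delta'$ from Proposition \ref{propUnique} and $\tau$ from Lemma \ref{lemDescent}. For $n=2$ we take $\delta_n=\delta'$.

\subsection{Proof of Theorems \ref{thmRellich} and \ref{thmSubcritical}}

One half of Theorem \ref{thmRellich} is Proposition \ref{propRellich}. For the other half, suppose that \eqref{eqRellich} holds and that $\Omega$ is not uniformly wiggly. The inequality is invariant under similarities. By Lemma \ref{lemHalfSpace}, it passes to the half-space with the same constant. This contradicts Lemma \ref{lemTest}.

For Theorem \ref{thmSubcritical}, suppose that $g=w^{4/(n-2k)}|dx|^2$ is of quasihyperbolic type and that $(-1)^kQ^{2k}_g\leqslant0$. Then $\Delta^kw\leqslant0$ by \eqref{eqSub}. Moreover $w\geqslant cd^{-a}$, so that $\inf\Ac>0$. But repeated use of Lemma \ref{lemDescent} gives $\inf\Ac=0$, a contradiction. \qed

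\subsection{Proof of Theorem \ref{thmCritical}}

Let $m=n/2$. Taking $f\equiv0$ shows that (ii) implies (iii).

\medskip\noindent\textbf{(i) implies (ii)}. By Theorem \ref{thmRellich}, we may use Corollary \ref{corLinear}. Let $\widetilde d\in C^\infty(\Omega)$ be a regularized distance \cite[Chapter VI]{Ste70}. Thus $\widetilde d$ is comparable to $d$ and $|\nabla^i\widetilde d|\leqslant C_id^{1-i}$, whence $|\Delta^m\log\widetilde d|\leqslant Cd^{-n}$. Subtracting $\log\widetilde d$ from a bounded solution of $\Delta^mv=\Delta^m\log\widetilde d$, we get a function $u_0$ with
\[
\Delta^mu_0=0,\qquad|u_0+\log d|\leqslant C_5 .
\]
This already settles the case $f\equiv0$.

For general $f$, we look for a solution of \eqref{eqCrit} of the form $u=u_0-K+v$, where $K$ is a constant. The equation becomes
\[
\Delta^mv=\mathcal N(v),\qquad\text{where }\mathcal N(v)=(-1)^mfe^{n(u_0-K+v)} .
\]
Put $\ell=ne^{n(C_5+1-K)}\sup|f|$. For $v,\widetilde v$ in the unit ball of $L^\infty(\Omega)$, we have
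\[
|\mathcal N(0)|\leqslant\ell d^{-n},\qquad|\mathcal N(v)-\mathcal N(\widetilde v)|\leqslant\ell\|v-\widetilde v\|_\infty d^{-n}.
\]
Fix $K$ so large that $C_\Omega\ell\leqslant1/2$. We use the iteration of Graves \cite{Gra50}. Let $v_0=0$, and let $v_1$ solve $\Delta^mv_1=\mathcal N(v_0)$ with $\|v_1\|_\infty\leqslant1/2$. For $j\geqslant1$, Corollary \ref{corLinear} allows us to choose $v_{j+1}$ such that
\[
\Delta^m(v_{j+1}-v_j)=\mathcal N(v_j)-\mathcal N(v_{j-1}),\qquad\|v_{j+1}-v_j\|_\infty\leqslant2^{-j-1}.
\]
All $v_j$ stay in the unit ball, and $\Delta^mv_{j+1}=\mathcal N(v_j)$. Their uniform limit $v$ solves $\Delta^mv=\mathcal N(v)$. By elliptic regularity, $u$ is smooth. So $g=e^{2u}|dx|^2$ is of quasihyperbolic type and $Q_g=f$.

Now let $g=e^{2u}|dx|^2$ be any metric of quasihyperbolic type with bounded $Q$-curvature. For $x\in\Omega$, put $u_x(y)=u(x+d(x)y)+\log d(x)$. Both $u_x$ and $\Delta^mu_x$ are bounded on $B_{1/2}$, uniformly in $x$. By interior estimates, $u_x$ is uniformly bounded in $C^{n-1}(B_{1/4})$, and $n-1\geqslant3$. Since $g$ is isometric near $x$ to $e^{2u_x}|dy|^2$, it has bounded curvature and positive injectivity radius.

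\medskip\noindent\textbf{(iii) implies (i)}. Let $g=e^{2u}|dx|^2$ be as in (iii). Then $\Delta^mu\leqslant0$ and $|u+\log d|\leqslant N$ for some $N>0$. Suppose that $\Omega$ is not uniformly wiggly, and let $S_j$ be the similarities of Lemma \ref{lemHalfSpace}, with ratios $\lambda_j$. The functions $u_j=u\circ S_j^{-1}-\log\lambda_j$ satisfy $\Delta^mu_j\leqslant0$ and $|u_j+\log d_{S_j\Omega}|\leqslant N$ in $S_j\Omega$.

Let $\varphi$ be given by Lemma \ref{lemTest} for this $N$. Its support lies in $S_j\Omega$ for large $j$, and
\[
0\geqslant\int u_j\Delta^m\varphi\,dx\geqslant-\int\log d_{S_j\Omega}\;\Delta^m\varphi\,dx-N\int|\Delta^m\varphi|\,dx .
\]
Since $\Delta^m(-\log x_n)=(n-1)!\,x_n^{-n}$, the right-hand side converges to
\[
(n-1)!\int\varphi\,x_n^{-n}\,dx-N\int|\Delta^m\varphi|\,dx>0 .
\]
This is a contradiction. \qed

\subsection{Proof of Corollary \ref{corMain}}

The domain $\Omega_0$ is $\delta_n$-flat and not uniformly wiggly, so Part (i) follows from Theorem \ref{thmCritical}. Part (ii) follows from the same theorem and Proposition \ref{propSnowflake} below. \qed

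\begin{remark}
For bounded $\delta_n$-flat domains, the answer to \eqref{eqQuestion} is summarized in the following table.

\medskip
\begin{center}
\begin{tabular}{l|c|c|c}
\hline
 & $2k<n$ & $2k=n=2$ & $2k=n\geqslant4$\\ \hline
not uniformly wiggly & yes & yes & yes\\ \hline
uniformly wiggly & yes & yes & no: all bounded smooth $f$ occur\\ \hline
\end{tabular}
\end{center}
\medskip

\noindent We have not treated fractional orders or singular sets of higher codimension. We also do not know whether Theorem \ref{thmCritical} holds for all non-tangentially accessible domains.
\end{remark}

\appendix
\section{Construction of flat, uniformly wiggly domains}\label{apdSnowflake}

The following construction is a smooth variant of the snowflakes of von Koch and Wolff \cite{Wol95}.

\begin{proposition}\label{propSnowflake}
Let $\Omega_0\subset\R^n$ be a smooth bounded domain, and let $\delta\in(0,1/200]$ and $\kappa>0$. Then there is a homeomorphism $\Psi$ of $\R^n$, with $\sup|\Psi(x)-x|<\kappa$, such that $\Psi(\Omega_0)$ is $\delta$-flat and uniformly wiggly.
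\end{proposition}

\begin{proof}
Fix $\chi\in C_c^\infty(B_1)$ with $0\leqslant\chi\leqslant1$ and $\chi(0)=1$. The constants $C,C_0$ depend only on $n$ and $\chi$. We shall choose first $\lambda\geqslant100$ large, then $\eta\in(0,1/10)$ small, and then $s_0>0$ small. Put $s_j=s_0\lambda^{-j}$.

\medskip\noindent\textbf{Step 1}. \textit{The construction.} We define smooth domains $\Omega_j$ with the following property.
\begin{itemize}
\item[$(A_j)$] Let $x\in\partial\Omega_j$, and use coordinates with origin $x$ in which the inner normal $\nu_x$ is $e_n$. Then, inside $B(x,10s_j)$, the domain $\Omega_j$ is given by $y_n>\gamma(y')$, where $\gamma(0)=0$, $\nabla\gamma(0)=0$, and $|\nabla^2\gamma|\leqslant\eta/(100s_j)$.
\end{itemize}
Property $(A_0)$ holds if $s_0$ is small. Given $\Omega_j$, let $X_j$ be a maximal $3s_j$-separated subset of $\partial\Omega_j$, and put
\[
\Phi_j(y)=y+\eta s_j\sum_{x\in X_j}\chi\Big(\frac{y-x}{s_j}\Big)\nu_x,\qquad\Omega_{j+1}=\Phi_j(\Omega_j).
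\]
The summands have disjoint supports. Hence
\[
|\Phi_j(y)-y|\leqslant\eta s_j,\qquad|D\Phi_j-I|\leqslant C\eta\leqslant\tfrac12,\qquad|D^2\Phi_j|\leqslant C\eta/s_j ,
\]
and $\Phi_j$ is a diffeomorphism. For small $\eta$, the implicit function theorem shows that, inside $B(\Phi_j(x),s_j)$, the hypersurface $\partial\Omega_{j+1}$ is a graph over its tangent plane at $\Phi_j(x)$, with second derivatives at most $C_0\eta/s_j$. Thus $(A_{j+1})$ holds if $\lambda\geqslant100C_0$.

The maps $\Psi_j=\lim_{i\to\infty}\Phi_i\circ\dots\circ\Phi_j$ are continuous, and they move points by at most $2\eta s_j$. For $i>j$ we have
\[
|\Psi_j(x)-\Psi_j(y)|\geqslant2^{j-i}|x-y|-4\eta s_i .
\]
Since $\lambda>2$, the right-hand side is positive for $x\ne y$ and large $i$. So $\Psi_j$ is injective. As it is the identity outside a compact set, it is a homeomorphism of $\R^n$. We put $\Psi=\Psi_0$ and $\Omega=\Psi(\Omega_0)$, and we require that $2\eta s_0<\kappa$. Note that $\Omega=\Psi_j(\Omega_j)$ for every $j$.

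\medskip\noindent\textbf{Step 2}. \textit{The domain is flat.} Let $z\in\partial\Omega$ and $s_{j+1}<r\leqslant s_j$. Write $z=\Psi_j(x)$ with $x\in\partial\Omega_j$. Then $\Psi_j^{-1}(B(z,r))\subset B(x,2s_j)$, and the function in $(A_j)$ satisfies $|\gamma|\leqslant\eta s_j$ there. So \eqref{eqFlat} holds with $\nu=\nu_x$ and with $5\eta s_j$ in place of $\delta r$. Hence $\Omega$ is $(\delta,s_0)$-flat, provided that $5\lambda\eta\leqslant\delta$.

\medskip\noindent\textbf{Step 3}. \textit{The domain is wiggly.} Let $\eps=\eta/(160\lambda)$, let $z\in\partial\Omega$, and let $8s_j<r\leqslant8s_{j-1}$ with $j\geqslant1$. Suppose that $\partial\Omega\cap B(z,r)$ lies within $\eps r$ of a hyperplane with unit normal $N$. Then
\begin{equation}\label{eqStrip}
|N\cdot(q-q')|\leqslant2\eps r\leqslant\eta s_j/10\qquad\text{for }q,q'\in\partial\Omega\cap B(z,r).
\end{equation}
Choose $x\in X_j$ with $|x-z|\leqslant4s_j$, and use the coordinates of $(A_j)$ at $x$. For a unit vector $e\perp e_n$, let $p_\pm\in\partial\Omega_j$ be the points of the graph over $\pm\frac32s_je$. Their distance from $X_j$ exceeds $s_j$, so they are fixed by $\Phi_j$. On the other hand, $\Phi_j(0)=\eta s_je_n$. Therefore the points $q_\pm=\Psi_j(p_\pm)$ and $q_0=\Psi_j(0)$ of $\partial\Omega\cap B(z,r)$ satisfy
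\[
|q_\pm\mp\tfrac32s_je|\leqslant\eta s_j/20,\qquad|q_0-\eta s_je_n|\leqslant\eta s_j/20 .
\]
Applying \eqref{eqStrip} to $q_+-q_-$ gives $|N\cdot e|\leqslant\eta/15$. Applying it to $q_0-q_+$ and $q_0-q_-$, and averaging, gives $|N\cdot e_n|\leqslant1/5$. Since $e$ is arbitrary, this contradicts $|N|=1$. Hence $\Omega$ is $(\eps,8s_0)$-wiggly.
\end{proof}

\end{document}
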